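# The second term identity of the Siegel–Weil formula as a chain rule

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Gan–Takeda second term identity for the dual pair $(\mathrm O_{m,m},\mathrm{Sp}_{2r})$. On the spherical vector, the Eisenstein series in the identity are restrictions of one entire function to lines through a common point. The identity is the linear relation between the directions of these lines. The proof uses no earlier Siegel–Weil formula and no induction on the rank. A density lemma then extends the identity to all Schwartz functions.

## 1. Introduction

**Known results.** The regularized Siegel–Weil formula of Kudla and Rallis [KR2] compares the leading Laurent coefficients of a Siegel Eisenstein series and a regularized theta integral. For $(\mathrm O_{m,m},\mathrm{Sp}_{2r})$ this *first term identity* is due to Mœglin [Mo] and Jiang–Soudry [JS].

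When $r+1\le m\le 2r$, the Rallis inner product formula requires an identity between the second coefficients. Gan and Takeda [GT, Theorem 1.1] proved it on the span of the translates of the spherical Schwartz function. Earlier, Gan and Ichino had treated $(m,r)=(4,2)$, and Kudla [Ku] had stated a spherical identity on the symplectic group. Gan, Qiu and Takeda [GQT] later proved the identity for all Schwartz functions and for orthogonal, symplectic and unitary dual pairs.

The proofs in [GT] and [GQT] both start from the first term identity on a larger group. They descend one rank at a time, computing constant terms and matching Laurent coefficients at each step.

**What is new.** We replace both the descent and the first term identity by one observation. There is an entire function $L(x,y,z)$, with values in automorphic forms, such that the spherical Siegel series and the two theta integrals in the identity are, up to scalar factors,
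$$\tfrac12\big(L(t,t,t)+L(t,-t,t)\big),\qquad L(0,0,t),\qquad L(-t,0,0).$$
Their derivatives at $t=0$ are $L_x+L_z$, $L_z$ and $-L_x$. The first is the second minus the third, and this is the second term identity (§§3–4).

Section 5 passes from the spherical vector to its span, which completes the proof of the theorem of [GT]. It includes a proof of an equivariance statement that [GT] uses without proof. Section 6 shows that the theorem of [GT] already implies the identity for all Schwartz functions. This recovers the result of [GQT] for our dual pair; we do not treat the other pairs. We also correct a misprint in the constant of [GT] (Remark 3).

The function $L$ comes from the normalized Borel Eisenstein series. Using that series to compare *leading* terms is a known idea; see [Ik], [GRS], [Ji] and [HS]. The new step is to differentiate it. Its basic properties are reproved in Lemma 1.

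## 2. Statement

Let $F$ be a number field with adeles $\mathbb A$ and discriminant $D$, and let $\psi$ be a nontrivial character of $F\backslash\mathbb A$. Let
$$\xi(s)=|D|^{s/2}\prod_{v\le\infty}\zeta_v(s)=\xi(1-s).$$
For a meromorphic function $f$, write $f^*(n)$ for its leading Laurent coefficient at $n$. Adelic groups carry Tamagawa measures, and compact groups have volume $1$. Assume $r+1\le m\le 2r$ and put
$$r'=m-1-r,\qquad s_0=\tfrac12(r-r'),\qquad\text{so that } 0\le r'<r .$$

**Groups.** Let $V$ be the split quadratic space with hyperbolic basis $v_1,\dots,v_m,v_1^*,\dots,v_m^*$. Put $G=\mathrm O(V)$ and $G^\circ=\mathrm{SO}(V)$, and let $K$ be the standard maximal compact subgroup of $G(\mathbb A)$. Let $P_k$ be the stabilizer of $X_k=\operatorname{span}(v_1,\dots,v_k)$, and put $P=P_m$. Define
$$h_k(pu)=\big|\det(p|_{X_k})\big|\qquad(p\in P_k(\mathbb A),\ u\in K).$$

**Weil representation.** For $k\in\{r,r'\}$, let $W_k=F^k\oplus F^k$ be the standard symplectic space and let $\mathcal S_k=\mathcal S(W_k^m(\mathbb A))$. The group $\mathrm{Sp}_{2k}(\mathbb A)$ acts on $\mathcal S_k$ through its linear action on $W_k$. Write points of $W_k^m$ as pairs $(x,y)$ of $m\times k$ matrices. The partial Fourier transform
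$$\hat\varphi\binom ux=\int\varphi(x,y)\,\psi(\operatorname{tr}{}^tuy)\,dy$$
is a function on $V^k(\mathbb A)$. The action $\omega$ of $G(\mathbb A)$ is given by $\widehat{\omega(g)\varphi}(z)=\hat\varphi(g^{-1}z)$.

The spherical vector $\varphi^0_k$ is the one whose transform is the standard function: the characteristic function of the integral points at finite places, and the Gaussian at infinite places. Its stabilizer in $\mathrm{Sp}_{2k}(\mathbb A)$ is a maximal compact subgroup. Let $\varphi^\natural$ be the average of $\varphi$ over this subgroup.

Ikeda's map $\mathrm{Ik}:\mathcal S_r\to\mathcal S_{r'}$ takes $\varphi^\natural(x,y)$, sets the last $r-r'$ columns of $x$ to zero, and integrates out those of $y$. Equivalently, $\widehat{\mathrm{Ik}\,\varphi}(z)=\widehat{\varphi^\natural}(z,0)$. Thus $\mathrm{Ik}$ is $G(\mathbb A)$-equivariant. We have $(\varphi_k^0)^\natural=\varphi_k^0$ and $\mathrm{Ik}\,\varphi_r^0=\varphi^0_{r'}$, which are the normalizations used in [GT].

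**The Siegel series.** Let $I=\operatorname{Ind}_{P(\mathbb A)}^{G(\mathbb A)}|\det|^{s_0}$ (smooth normalized induction). For $\Phi\in I$ put
$$E(t,\Phi)(g)=\sum_{\gamma\in P(F)\backslash G(F)}\Phi(\gamma g)\,h_m(\gamma g)^t .$$
This series continues meromorphically, with at most a simple pole at $t=0$ [KR1, Theorem 1.0.1]. Its residue $\operatorname{Res}\Phi$ is therefore $G(\mathbb A)$-equivariant in $\Phi$. For $\varphi\in\mathcal S_r$ the function $\Phi_\varphi(g)=\omega(g)\varphi(0)$ lies in $I$. Write
$$E(t,\Phi_\varphi)=A_{-1}(\varphi)\,t^{-1}+A_0(\varphi)+\cdots,\qquad \mathcal R=A_{-1}(\mathcal S_r).$$

**The theta integrals.** The regularized theta integral of $\varphi\in\mathcal S_k$, at $s=\frac{k+1}2+t$, is the meromorphic continuation of
$$\mathcal E^k(t,\varphi)(g)=\sum_{\gamma\in P_k(F)\backslash G(F)}\ \int_{\mathrm{GL}_k(\mathbb A)}\widehat{\varphi^\natural}\big((\gamma g)^{-1}(v_1,\dots,v_k)\,a\big)\,|\det a|^{m+t}\,da .$$
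This is the unfolded form of Kudla and Rallis, which [GT, §3.3] uses to define the coefficients
$$\mathcal E^k(t,\varphi)=\sum_d B^k_d(\varphi)\,t^d .$$
The inner integral converges near $t=0$ because $m>k$. Each $B_d^k$ is visibly $G(\mathbb A)$-equivariant. For $k=0$ the series is a constant.

**Theorem.** *Let*
$$\kappa=|D|^{-ms_0}\prod_{i=1}^{r-r'}\frac{\xi^*(i)}{\xi(2r'+2i)} .$$
*Then $A_{-1}(\varphi)=B^r_{-2}(\varphi)$ and*
$$A_0(\varphi)\equiv B^r_{-1}(\varphi)-\kappa\,B_0^{r'}(\mathrm{Ik}\,\varphi)\pmod{\mathcal R}\tag{1}$$

*(a) for all $\varphi$ in the $G(\mathbb A)$-span of $\varphi^0_r$;*

*(b) more generally, for all $\varphi\in\mathcal S_r$.*

Identity (1) in case (a) is [GT, Theorem 1.1], with its constant corrected as in Remark 3.

## 3. An entire function

In this section we work on $G^\circ$. Let $B$ be its standard Borel subgroup. For $\lambda\in\mathbb C^m$, the pairings $\langle\lambda,\alpha\rangle$ with the positive roots are the numbers $\lambda_i\pm\lambda_j$ with $i<j$, and $\rho=(m-1,\dots,1,0)$. The Weyl group $\mathcal W$ permutes the coordinates and changes an even number of signs. Let $e_\lambda(g)=e^{\langle\lambda+\rho,H(g)\rangle}$, where $H$ is the Iwasawa logarithm.

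For a parabolic subgroup $Q\supset B$, let $\Delta_Q$ be the set of simple roots of its Levi factor. On the affine space
$$\mathfrak a_Q=\{\lambda:\langle\lambda,\alpha\rangle=-1\text{ for all }\alpha\in\Delta_Q\}$$
we have the spherical Eisenstein series $E_Q(\lambda)(g)=\sum_{\gamma\in Q(F)\backslash G^\circ(F)}e_\lambda(\gamma g)$. It converges in a cone and continues meromorphically. We use two general facts.

**(F1)** By the Bruhat decomposition and the Gindikin–Karpelevich formula (see [La] and [MW, II.1.7]), the constant term of $E_Q(\lambda)$ along $B$ is
$$\sum_{w\in\mathcal W,\ w\Delta_Q>0}c_w(\lambda)\,e_{w\lambda},\qquad c_w(\lambda)=\prod_{\alpha>0,\ w\alpha<0}\frac{\xi(\langle\lambda,\alpha\rangle)}{\xi(\langle\lambda,\alpha\rangle+1)} .$$

**(F2)** These series have cuspidal components only along $B$. So a combination of them with meromorphic coefficients is zero if its constant term along $B$ is zero, and is holomorphic wherever that constant term is [MW, I.3.4, I.4.10, IV.1.9].

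Put
$$\eta(z)=(z^2-1)\,\xi(z+1),\qquad N(\lambda)=\prod_{\alpha>0}\eta(\langle\lambda,\alpha\rangle),\qquad \Lambda(\lambda)=N(\lambda)E_B(\lambda).$$
The only pole of $\eta$ is a simple pole at $0$. Its only integer zero is a simple zero at $1$. The functional equation of $\xi$ gives
$$\frac{\eta(-z)}{\eta(z)}=\frac{\xi(z)}{\xi(z+1)},\qquad\text{hence}\qquad \frac{\eta^*(-n)}{\eta^*(n)}=\frac{\xi^*(n)}{\xi^*(n+1)}\quad(n\ge1).\tag{2}$$

**Lemma 1** (known; compare [HS, §1.6]). *The function $\Lambda$ is entire and $\mathcal W$-invariant. Its restriction to $\mathfrak a_Q$ is $N\cdot E_Q$.*

*Proof.* By (2) we have $N(\lambda)c_w(\lambda)=N(w\lambda)$. So the constant term of $\Lambda$ is $\sum_{w}N(w\lambda)e_{w\lambda}$, which is $\mathcal W$-invariant. Its product with $\prod_{\alpha>0}\langle\lambda,\alpha\rangle$ is entire and anti-invariant, and therefore vanishes on each hyperplane $\langle\lambda,\alpha\rangle=0$. Hence the constant term is itself entire. The first assertion now follows from (F2).

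Let $\lambda$ be a generic point of $\mathfrak a_Q$. For $\alpha>0$, the number $\langle\lambda,\alpha\rangle$ is either a negative integer or generic, so every factor of $c_w(\lambda)$ is finite. If $w\alpha<0$ for some $\alpha\in\Delta_Q$, then $c_w(\lambda)=0$, because $\xi(z)/\xi(z+1)$ vanishes at $z=-1$. Thus $\Lambda(\lambda)$ and $N(\lambda)E_Q(\lambda)$ have the same constant term, and they are equal by (F2). ∎

## 4. The spherical identity

**Proposition 2.** *For $\varphi=\varphi_r^0$ we have $A_{-1}(\varphi)=B^r_{-2}(\varphi)$, and (1) holds modulo $\mathbb C\,A_{-1}(\varphi)$.*

*Proof.* All the functions involved are right $K$-invariant, and $G(\mathbb A)=G^\circ(\mathbb A)K$. So it suffices to work on $G^\circ(\mathbb A)$. Write $f\sim g$ if $f=u(t)\,g$ for a scalar function $u$ that is holomorphic at $0$ with $u(0)=1$.

**Step 1: the lines.** Put
$$E^\pm(t)=\sum_{\substack{\gamma\in P(F)\backslash G(F)\\ \det\gamma=\pm1}}h_m(\gamma g)^{r+t},\qquad E_k(t)=\sum_{\gamma\in P_k(F)\backslash G(F)}h_k(\gamma g)^{m+t}.$$
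We have $\varphi_r^0(0)=|D|^{-mr/2}$. The integral of the standard function against $|\det|^z$ over $\mathrm{GL}_k(\mathbb A)$ is the classical zeta integral $|D|^{-kz/2}\prod_{a=1}^k\xi(z-k+a)/\xi^*(a)$; see [We, Chapter III]. Hence
$$E(t,\Phi_{\varphi_r^0})=|D|^{-mr/2}\big(E^+(t)+E^-(t)\big),\qquad \mathcal E^k(t,\varphi^0_k)\sim|D|^{-mk/2}Z_k\,E_k(t),\tag{3}$$
where $Z_k=\prod_{a=1}^k\xi(m-k+a)/\xi^*(a)$.

For $k\in\{r,r'\}$ write $k'=m-1-k$, and set
$$\nu_k=(-k',\dots,-1,0,1,\dots,k),\qquad \nu(t)=\nu_r+(t,\dots,t),$$
$$\mu_k(t)=(1+t,\dots,k+t,\,-k',\dots,-1,0).$$
Adding $\rho$ shows that $e_{\nu(t)}=h_m^{r+t}$ and $e_{\mu_k(t)}=h_k^{m+t}$. Thus $E^+(t)=E_P(\nu(t))$. Since $k<m$, the group $P_k(F)$ contains an element of determinant $-1$, so $E_k(t)=E_{P_k\cap G^\circ}(\mu_k(t))$.

Let $\epsilon\in G(F)\cap K$ exchange $v_m$ and $v_m^*$. It acts on $\lambda$ by changing the sign of $\lambda_m$, so it preserves $\rho$ and $N$. Writing $\gamma=\epsilon\gamma'$ gives $E^-(t)=E_{\epsilon P\epsilon}(\epsilon\nu(t))$.

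Now define the entire function
$$L(x,y,z)=\Lambda(-r'+x,\dots,-1+x,\ y,\ 1+z,\dots,r+z).$$
The Weyl group can move a sign change from the last coordinate to the coordinate $y$. It can also make arbitrary sign changes on a vector with a zero coordinate. So Lemma 1 gives
$$E^\pm(t)=\frac{L(t,\pm t,t)}{N(\nu(t))},\qquad E_r(t)=\frac{L(0,0,t)}{N(\mu_r(t))},\qquad E_{r'}(t)=\frac{L(-t,0,0)}{N(\mu_{r'}(t))}.\tag{4}$$

**Step 2: the denominators.** For $\mu\in\mathbb Z^m$ put $N^*(\mu)=\prod_{\alpha>0}\eta^*(\langle\mu,\alpha\rangle)$, which is nonzero. We have
$$N(\nu(t))=\prod_{-r'\le i<j\le r}\eta(i-j)\,\eta(i+j+2t).$$
There are $r'$ pairs with $i+j=0$, each giving a pole, and $r'+1$ pairs with $i+j=1$, each giving a zero. Therefore
$$N(\nu(t))\sim 2t\,N^*(\nu_r).\tag{5}$$

In $N(\mu_k(t))$, zeros and poles at $t=0$ come only from the factors $\eta(a\pm b+t)$ with $1\le a\le k$ and $0\le b\le k'$. They are:

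- $r'$ poles, from $a=b$;
- $\min(k,k'+1)$ zeros, from $a=b+1$;
- one zero from $a+b=1$, provided $k\ge1$.

The vector $\mu_k(0)$ is obtained from $\nu_k$ by moving each entry $a$ past each entry $-b$. So, by (2),
$$\frac{N^*(\mu_k(0))}{N^*(\nu_k)}=\prod_{a=1}^k\prod_{b=0}^{k'}\frac{\eta^*(a+b)}{\eta^*(-a-b)}=\prod_{a=1}^k\frac{\xi(a+k'+1)}{\xi^*(a)}=Z_k .$$
It follows that
$$N(\mu_r(t))\sim t^2Z_r\,N^*(\nu_r),\qquad N(\mu_{r'}(t))\sim t\,Z_{r'}\,N^*(\nu_{r'})\quad(\text{if }r'\ge1).\tag{6}$$

Finally, $\nu_{r'}$ is $-\nu_r$ in reverse order. Passing from $N^*(\nu_r)$ to $N^*(\nu_{r'})$ therefore replaces each $\eta^*(i+j)$ by $\eta^*(-i-j)$. The pairs with $j\le r'$ cancel under $(i,j)\mapsto(-j,-i)$. By (2), the remaining pairs give
$$\frac{N^*(\nu_{r'})}{N^*(\nu_r)}=\prod_{j=r'+1}^r\ \prod_{i=-r'}^{j-1}\frac{\xi^*(i+j)}{\xi^*(i+j+1)}=\prod_{j=r'+1}^r\frac{\xi^*(j-r')}{\xi(2j)}=|D|^{ms_0}\kappa.\tag{7}$$

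**Step 3: the chain rule.** Put $C=|D|^{-mr/2}/N^*(\nu_r)$, and suppose first that $r'\ge1$. Equations (3)–(7) say that
$$\begin{aligned}
t\,E(t,\Phi_{\varphi^0_r})&\sim \tfrac12C\,\big(L(t,t,t)+L(t,-t,t)\big),\\
t^2\,\mathcal E^r(t,\varphi^0_r)&\sim C\,L(0,0,t),\\
\kappa\,t\,\mathcal E^{r'}(t,\varphi^0_{r'})&\sim C\,L(-t,0,0).
\end{aligned}\tag{8}$$
Let $\theta=L(0,0,0)$. Setting $t=0$ gives $A_{-1}(\varphi^0_r)=B^r_{-2}(\varphi^0_r)=C\theta$.

Now differentiate at $t=0$. The scalar factors hidden in $\sim$ contribute only multiples of $\theta$. Writing $L_x,L_z$ for the partial derivatives at the origin, we get, modulo $\mathbb C\theta$,
$$A_0(\varphi^0_r)\equiv C(L_x+L_z),\qquad B^r_{-1}(\varphi^0_r)\equiv CL_z,\qquad \kappa B_0^{r'}(\varphi^0_{r'})\equiv-CL_x .$$
This is (1).

If $r'=0$, the first two lines of (8) are unchanged. In this case $L_x=0$, while $\theta=N(-\rho)$ is a nonzero constant function by (4). Since $B^0_0(\varphi^0_0)$ is also constant, the third congruence still holds. ∎

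**Remark 3 (the constant).** Since $\xi^*(0)=-\xi^*(1)$, our coefficient is
$$-\kappa=|D|^{-ms_0}\prod_{i=0}^{2r-m}\frac{\xi^*(-i)}{\xi(2r-2i)}.$$
The arXiv version of [GT] prints $\xi^*(i)$ in place of $\xi^*(-i)$. This is a slip in their spherical second term identity: the factor called $G^{(2r-i+1,r-i)}(\frac{r-i+1}2)$ contains $\xi(-i)$ by its definition, but is recorded with $\xi(i)$.

The difference is immaterial when $m=2r$ or $r'=0$. When $r'\ge1$, only one constant can work. Indeed, an archimedean Casimir operator $\Omega$ acts on $\mathcal E^{r'}(t,\varphi^0_{r'})$ by a scalar $\chi(t)$ with $\chi'(0)\ne0$, and on $\mathcal R$ by $\chi(0)$. By (8), $(\Omega-\chi(0))B_0^{r'}(\varphi^0_{r'})$ is a nonzero multiple of $A_{-1}(\varphi_r^0)$, which is known to be nonzero (see [GT, §7.2]). So $B_0^{r'}(\varphi^0_{r'})\notin\mathcal R$. This remark is not used below.

## 5. Proof of part (a)

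Let $\varphi=\omega(g)\varphi_r^0$ with $g\in G(\mathbb A)$, and put $\ell(x)=\log\big(h_m(xg)/h_m(x)\big)$. Right translation by $g$ sends the section $\Phi_{\varphi^0_r}h_m^t$ to $\Phi_\varphi\,h_m^t\,e^{t\ell}$. So it sends $A_0(\varphi_r^0)$ to
$$A_0(\varphi)+\operatorname{Res}(\ell\,\Phi_\varphi).$$
All the other terms in Proposition 2 are equivariant. This already proves (a) modulo $\operatorname{Res}(I)$. To obtain the smaller modulus $\mathcal R$, we must show that
$$\operatorname{Res}(\ell\,\Phi_\varphi)\in\mathcal R.\tag{9}$$

Archimedean translates of $\varphi^0_r$ need not be $K$-finite, so we recall two general facts. In both, representations are smooth Fréchet representations of moderate growth.

**(F3)** At a fixed level, Eisenstein series form a meromorphic family of continuous operators on smooth sections. Locally in the parameter, they take values in one Fréchet representation consisting of functions of uniform moderate growth [Lap].

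**(F4)** If $T:U\to U'$ is a continuous equivariant map and $U/\ker T$ is admissible of finite length, then $T(U)$ is closed (Casselman–Wallach; see [Wa, Chapter 11]).

Fix a place $v$, and let $I_v$ be the local component of $I$. Let $\mathcal S_v^\circ$ be the span of the $G(F_v)$-translates of $\varphi^0_{r,v}$, or its closure if $v$ is archimedean. The next lemma is known from the structure of degenerate principal series (see the references in [GT, §7.1]). We prove it directly.

**Lemma 4.** *Every element of $I_v$ has the form $\Phi_{\varphi_1}+\det\cdot\,\Phi_{\varphi_2}$ with $\varphi_1,\varphi_2\in\mathcal S_v^\circ$.*

*Proof.* Let $J_n(s)$ be the representation of $\mathrm{SO}_{n,n}(F_v)$ induced from the character $|\det|^s$ of the Siegel parabolic. We first show that the spherical vector generates $J_m(s_0)$. For this we use Harish-Chandra modules when $v$ is archimedean.

Put $n=2r'+1$. The unitary representation $J_n(0)$ is irreducible, by the classical Gelfand–Naimark argument. Realize it on $L^2$ of the alternating $n\times n$ matrices. An intertwining operator commutes with translations, so it is a Fourier multiplier. The multiplier is $\mathrm{GL}_n$-invariant, and the matrices of maximal rank form one orbit of full measure. So the multiplier is constant.

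Consider the unramified principal series $\pi(\lambda')$ of $\mathrm{SO}_{n,n}$ and $\pi(\lambda)$ of $\mathrm{SO}_{m,m}$, where
$$\lambda'=(r',r',\dots,1,1,0),\qquad\lambda=(r,r-1,\dots,r'+1,\lambda').$$
Both are standard modules, since $|\cdot|^a\times|\cdot|^a$ is irreducible on $\mathrm{GL}_2$. By the Langlands quotient theorem [BW, IV.4, XI.2], each has a unique maximal proper submodule, namely the kernel of a convergent intertwining integral. That integral is positive on the spherical vector. So the spherical vector generates each module.

The irreducible spherical representation $J_n(0)$ has parameter $(-r',\dots,r')$, which is Weyl conjugate to $\lambda'$. It is therefore the irreducible quotient of $\pi(\lambda')$. Induction in stages gives surjections
$$\pi(\lambda)\twoheadrightarrow\operatorname{Ind}\big(|\cdot|^r\otimes\dots\otimes|\cdot|^{r'+1}\otimes J_n(0)\big)\twoheadrightarrow J_m(s_0).$$
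The second is dual to the inclusion of function spaces $J_m(-s_0)\subset\operatorname{Ind}(|\cdot|^{-r}\otimes\dots\otimes|\cdot|^{-r'-1}\otimes J_n(0))$. Hence the spherical vector generates $J_m(s_0)$.

It follows that $\varphi\mapsto\Phi_\varphi|_{G^\circ(F_v)}$ maps $\mathcal S^\circ_v$ onto $J_m(s_0)$. For archimedean $v$, (F4) gives this for smooth vectors. So the functions $\frac12(1+\det)\Phi_\varphi$ exhaust the elements of $I_v$ supported on $G^\circ(F_v)$. Their translates by $\epsilon$ exhaust those supported on the other component. ∎

*Proof of (9).* Write $\det_v(x)=\det x_v$. Directly from the definitions,
$$E(t,{\det}_v\cdot\Phi_{\varphi_r^0})=|D|^{-mr/2}\,{\det}_v\cdot\big(E^+(t)-E^-(t)\big).$$
By (4) and (5), $E^+$ and $E^-$ have the same residue. So $\operatorname{Res}(\det_v\cdot\,\Phi_{\varphi^0_r})=0$.

Factor $\varphi=\varphi_v\otimes\varphi^v$. By equivariance and (F3),
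$$\operatorname{Res}({\det}_v\cdot\Phi_{\varphi_2\otimes\varphi^v})=0\qquad\text{for all }\varphi_2\in\mathcal S_v^\circ .$$
Now $\ell$ is a finite sum of smooth, left $P(F_v)$-invariant functions $\ell_v(x_v)$. By Lemma 4, we can write $\ell_v\Phi_{\varphi_v}=\Phi_{\varphi_1}+\det\cdot\,\Phi_{\varphi_2}$. Then $\operatorname{Res}(\ell_v\Phi_\varphi)=A_{-1}(\varphi_1\otimes\varphi^v)\in\mathcal R$. Summing over $v$ proves (9), and with it part (a). ∎

## 6. Proof of part (b)

Every term in the theorem depends only on $\varphi^\natural$. For the $B_d^r$ and for $\mathrm{Ik}$ this holds by definition. For $\Phi_\varphi$ it holds because $\mathrm{Sp}_{2r}(\mathbb A)$ commutes with $G(\mathbb A)$ and fixes the origin. So we need only consider vectors invariant under the stabilizer $\prod_v U_v\subset\mathrm{Sp}_{2r}(\mathbb A)$ of $\varphi^0_r$.

**Lemma 5.** *Every $U_v$-invariant Schwartz function on $W_r^m(F_v)$ lies in $\mathcal S_v^\circ$.*

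Away from residue characteristic $2$, this is a special case of results of Howe; see [Ho] and [MVW, Chapter 5]. The following proof covers every place.

*Proof.* Write $w=(w_1,\dots,w_m)\in W_r^m(F_v)$. The Levi factor of $P$ acts by linear substitutions in the $w_i$, up to scalars. The unipotent radical acts by multiplication by the functions $\psi_b(w)=\psi_v\big(\sum_{i<j}b_{ij}\langle w_i,w_j\rangle\big)$.

*Archimedean $v$.* Here $\varphi^0_{r,v}$ is a multiple of $\exp(-\sum_i(w_i,w_i))$, for a Euclidean or Hermitian product $(\ ,\ )$. The group $U_v$ is $\mathrm U(r)$ or the compact symplectic group. The translates of $\varphi^0_{r,v}$ include multiples of
$$\psi_b(w)\exp\Big(-\sum_{i,j}Y_{ij}(w_i,w_j)\Big)$$
for every $b$ and every positive definite $Y$. Differentiating at $(b,Y)=(0,1)$ produces $\varphi^0_{r,v}$ times any polynomial in the real and imaginary parts of the $(w_i,w_j)$ and $\langle w_i,w_j\rangle$. By the first fundamental theorem of invariant theory, these are all the $U_v$-invariant polynomials. Polynomials times the Gaussian are dense in the Schwartz space, so averaging over $U_v$ finishes this case.

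*Finite $v$.* Here $\varphi^0_{r,v}$ is a multiple of the characteristic function of $\mathcal L^m$, for a lattice $\mathcal L\subset W_r(F_v)$ with stabilizer $U_v$. After rescaling the form, $\mathcal L$ is unimodular. View $w$ as a linear map $F_v^m\to W_r(F_v)$. Then $\mathcal S_v^\circ$ contains the functions
$$f_{b,M}(w)=\psi_b(w)\cdot\mathbf 1[\,w(M)\subset\mathcal L\,]$$
for all lattices $M\subset F_v^m$. They span an algebra, because $f_{b,M}f_{b',M'}=f_{b+b',M+M'}$. The compact open supports of the $f_{0,M}$ exhaust $W_r^m(F_v)$. On a profinite space, a unital algebra of locally constant functions that separates points contains every locally constant function. So it suffices to show that the $f_{b,M}$ separate $U_v$-orbits.

Suppose they all agree at $w$ and $w'$. Then $w^{-1}\mathcal L=w'^{-1}\mathcal L$, and $w,w'$ have the same Gram matrix. They also have the same kernel, namely the largest subspace contained in $w^{-1}\mathcal L$. So $w(u)\mapsto w'(u)$ is an isometry between the direct summands $X=\mathcal L\cap\operatorname{im}w$ and $X'=\mathcal L\cap\operatorname{im}w'$ of $\mathcal L$. We extend it to $\mathcal L$ by the usual proof of Witt's theorem.

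Let $\mathfrak p$ be the maximal ideal of $\mathcal O_v$. If $X/\mathfrak pX$ has a nonzero radical, choose a linear form $X\to\mathcal O_v$ whose reduction is nonzero on that radical. Represent this form by $z\in\mathcal L$, and represent the corresponding form on $X'$ by $z'\in\mathcal L$. Then $z\notin X+\mathfrak p\mathcal L$ and $z'\notin X'+\mathfrak p\mathcal L$. So $z\mapsto z'$ extends the isometry to larger direct summands.

Repeat until $X$ is unimodular. Then $X^\perp$ and $X'^\perp$ are unimodular alternating lattices of the same rank, hence isometric. Thus $w'\in U_vw$. ∎

We can now prove (b). By linearity, assume $\varphi=\varphi_\infty\otimes\varphi_f$, with both factors invariant under the groups $U_v$. By Lemma 5, $\varphi_f$ lies in the span of the translates of $\varphi^0_{r,f}$. Likewise $\varphi_\infty$ is a limit of elements $\varphi_n$ of the span of the translates of $\varphi^0_{r,\infty}$.

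Let $K'\subset G(\mathbb A_f)$ be a compact open subgroup fixing $\varphi_f$. By (a), the difference of the two sides of (1) at $\varphi_n\otimes\varphi_f$ lies in $\mathcal R^{K'}$. By (F3), these differences converge to the difference at $\varphi$.

It remains to see that $\mathcal R^{K'}$ is closed. The $K'$-invariants in the finite part of $I$ are finite-dimensional. So $\mathcal R^{K'}$ is the continuous image of finitely many copies of $\mathcal S(W_r^m(F_\infty))$, and it is a subquotient of finitely many copies of $I_\infty$. It is therefore closed by (F4), and (1) holds for $\varphi$. The identity $A_{-1}=B^r_{-2}$ passes to the limit by (F3). This completes the proof of the theorem. ∎
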